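\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\uli}{{\underline i}}
\DeclareMathOperator{\wt}{wt}

\title[Path monomials and the canonical basis]{A short proof that path monomials are unitriangular to the canonical basis in classical types and $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"ohrich recently proved that, in classical types and in type $G_2$, the path monomial basis attached to standard Young tableaux is unitriangular with respect to the canonical basis.
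We give a short proof: a leading term computation in a tensor product of fundamental modules, followed by a standard bar-invariance argument.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{L98} Littelmann used Lakshmibai--Seshadri (LS) paths to construct a monomial basis of an integrable highest weight module, together with a basis of the dual module, the path vectors.
He predicted that the path vectors are triangular with respect to the dual canonical basis.
They pair triangularly with the monomials, so the task is to compare the monomials with the canonical basis.
Raghavan and Sankaran \cite{RS} did this in type $A$, for one particular choice of monomial for each standard tableau.
R\"ohrich \cite{R} has now obtained the following result.

Let $\frakg$ be of classical type or of type $G_2$, let $\lambda=m_1\varpi_1+\dots+m_N\varpi_N$ be dominant, and put $\eta=\pi_{m_1\varpi_1}*\dots*\pi_{m_N\varpi_N}$.
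The crystal $B(\eta)$ of standard Young tableaux carries Littelmann's partial order $\trianglelefteq$.
Each $\pi\in B(\eta)$ labels a canonical basis vector $G_\lambda(b_\pi)$ of $V(\lambda)$ and, after a choice of reduced words, a path monomial $F(\pi)$.

\begin{introtheorem}[{\cite[Theorem 3]{R}}; Theorem \ref{thm:main} below]\label{thm:intro}
For every $\pi\in B(\eta)$ and every choice of $F(\pi)$,
\[
F(\pi)u_\lambda\in G_\lambda(b_\pi)+\sum_{\kappa\in B(\eta),\ \kappa\triangleleft\pi}\bbZ[q,q^{-1}]\,G_\lambda(b_\kappa).
\]
Thus the base change between the path monomial basis and the canonical basis is unitriangular for every linearisation of $\trianglelefteq$.
\end{introtheorem}

The proof in \cite{R} describes the action of $f_i^{(n)}$ and of $e_i$ on all canonical basis vectors, and shows that the two descriptions pass jointly from $V(\lambda)$ and $V(\mu)$ to $V(\lambda+\mu)$.
This requires the canonical basis of a tensor product, explicit coefficients coming from the quasi-$\mathcal R$-matrix, and several $q$-binomial identities.

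Our proof uses none of these.
We embed $V(\lambda)$ in a tensor product of fundamental modules and compute with the pure tensors $v_\kappa$ of canonical basis vectors, on which $f_i^{(n)}$ acts by the coproduct.
The main step is the following.

\begin{introproposition}[Proposition \ref{prop:leading}]\label{prop:intro}
The vector $F(\pi)u_\lambda$ equals $v_\pi$ plus a linear combination of pure tensors $v_\kappa$ with $\kappa\triangleleft\pi$.
\end{introproposition}

The canonical basis of $V(\lambda)$ enters only afterwards, through its bar-invariance and its residue at $q=0$.

This two-step plan is not new.
It is the plan of Leclerc and Toffin \cite{LT} and of \cite{RS} in type $A$.
Lecouvey \cite{LecC,LecBD,LecG} followed it in types $C$, $B$, $D$ and $G_2$, with tableau combinatorics and monomials adapted to each family.
De Graaf \cite{dG} gave a related algorithm in all finite types, for other monomials and another order.
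Proposition \ref{prop:intro} is also close to Littelmann's leading term computation at a root of unity \cite{L98}.
Monomial formulas for the canonical bases of the classical fundamental modules go back to Marsh \cite{M}.
The form we need, Lemma \ref{lem:top}, appears in \cite[\S3.5]{R}, as do the list of paths in type $G_2$ and the idea of using Demazure modules; we give our own proofs.
What we add is Lemma \ref{lem:lower}, a bound in a single fundamental module which makes the induction over the tensor factors immediate, for all choices of path monomials at once.

Section \ref{sec:prelim} states the standard facts we use.
Section \ref{sec:base} defines the order and the monomials, treats one fundamental module, and then proves Proposition \ref{prop:intro} and Theorem \ref{thm:intro}.

\section{Preliminaries}\label{sec:prelim}

Our conventions agree with those of \cite{K91} and \cite{R}.

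\subsection{Quantized enveloping algebras}

Let $\alpha_i$, $h_i$, $s_i$ and $\varpi_i$ be the simple roots, simple coroots, simple reflections and fundamental weights of $\frakg$, numbered as in Bourbaki, and let $W$ be the Weyl group.
We write $\mu\succeq\mu'$ if $\mu-\mu'\in\sum_i\bbZ_{\ge0}\alpha_i$.
The $\bbQ(q)$-algebra $U_q(\frakg)$ acts on tensor products through
$\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i$ and $\Delta(f_i)=f_i\otimes1+t_i\otimes f_i$.
Hence, for a weight vector $v$, the divided powers act by
\begin{equation}\label{eq:coproduct}
f_i^{(a)}(v\otimes w)=\sum_{n=0}^a q_i^{(a-n)(\langle h_i,\wt v\rangle-n)}\,f_i^{(n)}v\otimes f_i^{(a-n)}w .
\end{equation}

\subsection{Canonical basis}

Let $A\subset\bbQ(q)$ be the ring of functions without a pole at $0$.
Let $V(\lambda)$ be the simple module with highest weight vector $u_\lambda$, and let $(L(\lambda),B(\lambda))$ be its crystal base.
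The vectors $f_{i_1}^{(a_1)}\cdots f_{i_r}^{(a_r)}u_\lambda$ span a $\bbZ[q,q^{-1}]$-module $V_\bbZ(\lambda)$.
They are fixed by the bar involution, which sends $q$ to $q^{-1}$.

By \cite{K91}, each $b\in B(\lambda)$ is the residue modulo $qL(\lambda)$ of a unique bar-invariant vector $G_\lambda(b)\in V_\bbZ(\lambda)\cap L(\lambda)$.
These vectors form a basis of $V_\bbZ(\lambda)$ over $\bbZ[q,q^{-1}]$ and of $L(\lambda)$ over $A$.
The Kashiwara operator $\tf_i^a$ agrees with $f_i^{(a)}$ on $\ker e_i$, so uniqueness gives
\begin{equation}\label{eq:string}
f_i^{(a)}G_\lambda(b)=G_\lambda(\tf_i^ab)\qquad\text{if } e_iG_\lambda(b)=0\text{ and }\tf_i^ab\ne0 .
\end{equation}

\subsection{The path model}

For a dominant weight $\omega$, give $W\omega$ the Bruhat order of minimal coset representatives.
Thus $x<s_ix$ if and only if $\langle h_i,x\rangle>0$.
When $i$ is fixed and $x$ lies in $W$ or in $W\omega$, we write
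\[
x^-=\min\{x,s_ix\},\qquad x^+=\max\{x,s_ix\}.
\]
Both maps $x\mapsto x^\pm$ preserve the order, by the lifting property \cite[Propositions 2.2.7 and 2.5.1]{BB}.

An LS path $\pi$ of shape $\omega$ starts at $0$ and is piecewise linear on $[0,1]$, and its velocities, called directions, decrease in $W\omega$.
It may turn from $x$ to $y$ at time $t$ exactly when some saturated chain from $x$ to $y$ has $t\langle h_\beta,z\rangle\in\bbZ$ at each of its steps $z>s_\beta z$.
We write $\iota(\pi)$ for the first direction, $\wt\pi$ for $\pi(1)$, and $\pi_\omega$ for the straight path to $\omega$.
We use two standard facts.

\begin{itemize}
\item[(P1)] The LS paths of shape $\omega$ form the crystal $B(\pi_\omega)$, and the local minima of $\langle h_i,\pi(t)\rangle$ are integers.
Concatenation obeys the tensor product rule.
If $\eta$ is a concatenation of straight dominant paths ending at $\lambda$, there is a crystal isomorphism $B(\eta)\to B(\lambda)$, $\pi\mapsto b_\pi$.
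See \cite{L95,K96}.
\item[(P2)] For $x\in W\omega$, the vectors $G_\omega(b_\pi)$ with $\iota(\pi)\le x$ span the Demazure module generated under $U_q^+(\frakg)$ by the weight space $V(\omega)_x$.
It is stable under $f_i$ if $\langle h_i,x\rangle\le0$.
See \cite[\S3.2]{K93} and \cite[\S5]{L94}.
\end{itemize}

Now let $\lambda$ and $\eta$ be as in the introduction.
Up to parametrization, $\eta=\pi_{\omega_1}*\dots*\pi_{\omega_m}$, where $\omega_1,\dots,\omega_m$ lists each $\varpi_k$ with multiplicity $m_k$.
Put
\[
\bbB=B(\pi_{\omega_1})*\dots*B(\pi_{\omega_m})\supseteq B(\eta),\qquad
T=V(\omega_1)\otimes\dots\otimes V(\omega_m).
\]
The space $T$ has the basis
\[
v_\pi=G_{\omega_1}(b_{\pi_1})\otimes\dots\otimes G_{\omega_m}(b_{\pi_m}),\qquad \pi=\pi_1*\dots*\pi_m\in\bbB .
\]
Its $A$-span $L$ is a crystal lattice with crystal $\bbB$ \cite[Theorem 1]{K91}.
We regard $V(\lambda)$ as the submodule of $T$ generated by $u_\lambda=v_\eta$.
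Since $L(\lambda)$ and $B(\lambda)$ are generated from $u_\lambda$ by the $\tf_i$,
\begin{equation}\label{eq:residue}
G_\lambda(b_\pi)\in v_\pi+qL\qquad\text{for all }\pi\in B(\eta).
\end{equation}

\section{Base change between path monomials and canonical basis}\label{sec:base}

\subsection{The partial order}

For $\kappa,\pi\in\bbB$ we write $\kappa\triangleleft\pi$ if, just after the two paths first separate, the direction of $\kappa$ is strictly smaller than that of $\pi$.
On $B(\eta)$ this is the order of \cite{L98} and \cite[\S3.2]{R}, and it is immaterial whether $\pi_{m_k\varpi_k}$ is read as one factor or as $m_k$ factors.
The order is lexicographic in the factors, and $\kappa\trianglelefteq\pi$ implies $\iota(\kappa)\le\iota(\pi)$.
Let $T_{\triangleleft\pi}$ be the $\bbQ(q)$-span of all $v_\kappa$ with $\kappa\in\bbB$ and $\kappa\triangleleft\pi$.

\subsection{Monomials associated to paths}

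Fix $i$, let $\pi\in\bbB$, and put $H(t)=\langle h_i,\pi(t)\rangle$.
The \emph{descent} of $\pi$ is the longest interval $[0,t_0]$ on which $H$ is non-increasing.
We call $\pi$ \emph{descending} if $t_0=1$.
The \emph{depth} of $\pi$ is $a=-H(t_0)$, a non-negative integer by (P1).
Let $\pi^\circ$ be the path obtained by applying $s_i$ to the directions of $\pi$ on the descent.
Then $\wt\pi^\circ=\wt\pi+a\alpha_i$.
The modified root operator $\check e_i$ of \cite[\S3.1]{R} performs this reflection one unit of depth at a time, so in the notation used there $a=\check\epsilon_i(\pi)$ and $\pi^\circ=\check e_i^{\,a}\pi$.

Call $\uli=(i_1,\dots,i_r)$ \emph{admissible} for $\pi$ if applying the operation $\circ$ for $i_1,\dots,i_r$ in turn leads from $\pi$ to $\eta$.
If $a_1,\dots,a_r$ are the successive depths, the corresponding \emph{path monomial} is
\[
F(\pi,\uli)=f_{i_1}^{(a_1)}\cdots f_{i_r}^{(a_r)} .
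\]
The path monomial basis of \cite{L98} and \cite[\S3.3]{R} consists of one vector $F(\pi,\uli)u_\lambda$ for each $\pi\in B(\eta)$, with an admissible $\uli$ assembled from reduced words of initial directions.
We allow any admissible sequence.

That every $\pi\in B(\eta)$ has an admissible sequence is part of Littelmann's construction, and we recall the reason.
The directions of the successive segments of $\pi$ lift to a chain $w_1\ge\dots\ge w_p$ in $W$ (see \cite{L96} or \cite[Appendix A]{KRV}).
If $w_1=1$, then $\pi=\eta$.
Otherwise choose $i$ with $s_iw_1<w_1$, so that the descent consists of the first $j\ge1$ segments.
If $j<p$, then $w_{j+1}=w_{j+1}^-$.
Hence $w_1^-\ge\dots\ge w_j^-\ge w_{j+1}\ge\dots\ge w_p$ is a chain lifting the directions of $\pi^\circ$, and we can induct on the length of $w_1$.

\subsection{Fundamental weights}\label{sec:fund}

In this subsection $m=1$, so $T=V(\omega)$ for a fundamental weight $\omega$, and the $v_\pi$ form its canonical basis.
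We drop the fixed index $i$ from $e_i,f_i,h_i,s_i,\alpha_i$.
There are two kinds of fundamental weights to consider.

\subsubsection*{Weights of classical type}
These satisfy $|\langle h_\beta,\omega\rangle|\le2$ for all roots $\beta$.
They include every fundamental weight in types $A$, $B$, $C$, $D$, and $\varpi_1$ in type $G_2$.
An LS path of such a shape can turn only at $t=\frac12$.
We write it as the pair $(x,y)$ of its directions on the two halves of $[0,1]$, so that its weight is $\frac12(x+y)$.

\subsubsection*{The weight $\varpi_2$ in type $G_2$}
Write $(c,d)$ for $c\alpha_1+d\alpha_2$.
The orbit $W\varpi_2$ is the following chain $x_0<\dots<x_5$.
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
x_j&(3,2)&(3,1)&(0,1)&(0,-1)&(-3,-1)&(-3,-2)\\
\langle h_1,x_j\rangle&0&3&-3&3&-3&0\\
\langle h_2,x_j\rangle&1&-1&2&-2&1&-1
\end{array}
\]
The only possible turns are from $x_4$ to $x_3$ and from $x_2$ to $x_1$ at $t\in\{\frac13,\frac23\}$, and from $x_3$ to $x_2$ at $t=\frac12$.
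We encode a path by the indices of its directions on the six sixths of $[0,1]$.
Here are the $14$ paths in increasing order.
Each path except the first has positive depth for exactly one $i$, and we record this $i$ together with $a$ and $\pi^\circ$.
\[
\begin{array}{ccccc|ccccc}
\pi&\wt\pi&i&a&\pi^\circ&\pi&\wt\pi&i&a&\pi^\circ\\ \hline
000000&(3,2)&&&&333333&(0,-1)&2&2&222222\\
111111&(3,1)&2&1&000000&443211&(0,0)&1&1&333211\\
221111&(2,1)&1&1&111111&443222&(-1,0)&1&1&333222\\
222211&(1,1)&1&2&111111&443333&(-1,-1)&1&1&333333\\
222222&(0,1)&1&3&111111&444433&(-2,-1)&1&2&333333\\
333211&(1,0)&2&1&222211&444444&(-3,-1)&1&3&333333\\
333222&(0,0)&2&1&222222&555555&(-3,-2)&2&1&444444
\end{array}
\]
Only straight paths can be descending, and the table shows that
\begin{equation}\label{eq:g2}
\text{if }\iota(\kappa)=\iota(\pi),\text{ then}\quad \kappa\trianglelefteq\pi\iff\wt\kappa\succeq\wt\pi .
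\end{equation}

\begin{lemma}\label{lem:top}
Let $\pi$ be an LS path of shape $\omega$ and depth $a$.
Then $\pi^\circ$ is an LS path of shape $\omega$, and $f^{(a)}v_{\pi^\circ}=v_\pi$.
\end{lemma}

\begin{proof}
If $a=0$, then $\pi^\circ=\pi$, so let $a>0$.
It is enough to check that
\begin{itemize}
\item[(a)] $-a$ is the minimum of $H$ on $[0,1]$, and
\item[(b)] $\wt\pi^\circ+\alpha$ is not a weight of $V(\omega)$.
\end{itemize}
Indeed, (a) gives $\pi^\circ=\te^a\pi$ by the definition of the root operators, (b) gives $ev_{\pi^\circ}=0$, and then \eqref{eq:string} applies.

For $\omega$ of classical type, $H$ has at most two linear pieces, which gives (a).
Hence $\langle h,\wt\pi^\circ+\alpha\rangle=H(1)+2a+2\ge3$.
Every weight $\mu$ of $V(\omega)$ has $\langle h,\mu\rangle\le2$, so (b) holds too.

For $\varpi_2$ in type $G_2$, the table gives (a) and (b) except when $\pi=443222$, where $i=a=1$.
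To treat this path, put $u=v_{111111}$ and $w=v_{333211}$.
The cases already settled give $w=f_2f_1^{(2)}u$ and $v_{\pi^\circ}=f_2f_1^{(3)}u$.
The vectors $u$ and $w$ are killed by $e_1$ and have $h_1$-weights $3$ and $2$.
It follows that $e_1v_{\pi^\circ}=w$, and by \eqref{eq:string} that $f_1^{(2)}w$ is the unique canonical basis vector of weight $-\alpha_1$, namely $v_\pi$.
Since $v_{\pi^\circ}$ has weight $0$,
\[
e_1f_1v_{\pi^\circ}=f_1e_1v_{\pi^\circ}=f_1w=e_1v_\pi .
\]
As $e_1$ is injective on the weight space of weight $-\alpha_1$, we get $f_1v_{\pi^\circ}=v_\pi$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\pi$ and $\nu$ be LS paths of shape $\omega$ with $\nu\trianglelefteq\pi^\circ$, and let $a$ be the depth of $\pi$.
Let $n\ge0$, and assume that $n\le a$ or that $\pi$ is descending.
Then $f^{(n)}v_\nu\in T_{\triangleleft\pi}$, unless $\nu=\pi^\circ$ and $n=a$.
\end{lemma}

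\begin{proof}
Let $v_\kappa$ occur in $f^{(n)}v_\nu$, so that $\wt\kappa=\wt\nu-n\alpha$.
We show that $\kappa\trianglelefteq\pi$, with equality only if $\nu=\pi^\circ$.
In the case of equality the weights then force $n=a$.

Put $x=\iota(\pi)$.
If $\langle h,x\rangle>0$, then $n=a=0$ and $\kappa=\nu\trianglelefteq\pi^\circ=\pi$.
So assume $\langle h,x\rangle\le0$.
Then $x=x^+$ and $\iota(\nu)\le\iota(\pi^\circ)=x^-$, and (P2) gives
\[
\iota(\kappa)\le\iota(\nu)^+\le x .
\]
If $\iota(\kappa)<x$, then $\kappa\triangleleft\pi$.
We may therefore assume that both inequalities are equalities, so that
\[
\iota(\kappa)=x=\iota(\pi),\qquad\iota(\nu)=x^-=\iota(\pi^\circ).
\]

\emph{Weights of classical type.}
Write $\pi=(x,y)$.
Then $\pi^\circ=(x^-,y^-)$, $\nu=(x^-,z)$ with $z\le y^-$, and $\kappa=(x,z')$ for some $z'$.
Comparing weights gives
\[
z'=z+(c-2n)\alpha,\qquad\text{where }c=-\langle h,x\rangle .
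\]
Since $z$ and $z'$ have the same norm, $z'\in\{z,sz\}$.
If $\pi$ is descending, then $y=y^+$, and so $z'\le z^+\le y$.
Otherwise $y=y^-$ and $c=2a\ge2n$, and so $z'\le z\le y$.
In both cases $\kappa\trianglelefteq\pi$.
If $z'=y$, then $z\in\{y,sy\}$ and $z\le y^-$, which means $\nu=\pi^\circ$.

\emph{The weight $\varpi_2$ in type $G_2$.}
If $n\le a$, then \eqref{eq:g2} gives $\wt\kappa\succeq\wt\pi^\circ-a\alpha=\wt\pi$, with equality only if $\nu=\pi^\circ$, and a second use of \eqref{eq:g2} finishes this case.
If $n>a$, then $\pi$ is descending, hence straight, hence the greatest path with first direction $x$.
Moreover $\kappa\ne\pi$, since otherwise $\wt\nu=x^-+(n-a)\alpha$ would have greater norm than $\omega$.
\end{proof}

\subsection{Proof of the theorem for standard Young tableaux}

The number $m$ of factors is arbitrary again.

\begin{proposition}\label{prop:leading}
Fix $i$, and let $\pi\in\bbB$ have depth $a$.
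Then $\pi^\circ\in\bbB$ and
\begin{equation}\label{eq:step}
f_i^{(a)}\bigl(v_{\pi^\circ}+T_{\triangleleft\pi^\circ}\bigr)\subseteq v_\pi+T_{\triangleleft\pi}.
\end{equation}
Consequently $F(\pi,\uli)u_\lambda\in v_\pi+T_{\triangleleft\pi}$ whenever $\uli$ is admissible for $\pi$.
\end{proposition}

\begin{proof}
The last assertion follows by applying \eqref{eq:step} repeatedly, starting from $u_\lambda=v_\eta$.
We prove the first by induction on $m$; Lemmas \ref{lem:top} and \ref{lem:lower} give the case $m=1$.

Write $\pi=\pi_1*\pi_2$, where $\pi_1$ is the first factor, and let $a_1$ be the depth of $\pi_1$.
If $\pi_1$ is descending, then $\pi^\circ=\pi_1^\circ*\pi_2^\circ$ and $\pi_2$ has depth $a-a_1$.
Otherwise $\pi^\circ=\pi_1^\circ*\pi_2$ and $a=a_1$.
In both cases $\pi^\circ\in\bbB$.

Let $\nu=\nu_1*\nu_2\trianglelefteq\pi^\circ$, so that $\nu_1\trianglelefteq\pi_1^\circ$, and expand $f_i^{(a)}(v_{\nu_1}\otimes v_{\nu_2})$ by \eqref{eq:coproduct}.
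In both cases Lemma \ref{lem:lower} applies to $\pi_1$ for every $n\le a$.
Since the order is lexicographic, every term therefore lies in $T_{\triangleleft\pi}$, except possibly the term $n=a_1$ when $\nu_1=\pi_1^\circ$.
By Lemma \ref{lem:top}, this term is
\[
q_i^{(a-a_1)(\langle h_i,\wt\pi_1^\circ\rangle-a_1)}\;v_{\pi_1}\otimes f_i^{(a-a_1)}v_{\nu_2}.
\]
If $\pi_1$ is not descending, it equals $v_{\pi_1*\nu_2}$ with $\nu_2\trianglelefteq\pi_2$, which proves \eqref{eq:step}.
If $\pi_1$ is descending, then $\langle h_i,\wt\pi_1^\circ\rangle=a_1$, so the power of $q_i$ is again $1$.
Now $\nu_2\trianglelefteq\pi_2^\circ$, and \eqref{eq:step} follows from the induction hypothesis for $\pi_2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\pi\in B(\eta)$ and let $\uli$ be admissible for $\pi$.
Write
\[
F(\pi,\uli)u_\lambda=\sum_{\kappa\in B(\eta)}c_\kappa\,G_\lambda(b_\kappa).
\]
Then all $c_\kappa$ lie in $\bbZ[q,q^{-1}]$, we have $c_\pi=1$, and $c_\kappa=0$ unless $\kappa\trianglelefteq\pi$.
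Moreover, $G_\lambda(b_\pi)\in v_\pi+T_{\triangleleft\pi}$.
\end{theorem}

\begin{proof}
The monomial vector is bar-invariant and lies in $V_\bbZ(\lambda)$, so the $c_\kappa$ are bar-invariant elements of $\bbZ[q,q^{-1}]$.
We argue by induction along $\triangleleft$ in $B(\eta)$.
Let $S$ be the set of $\kappa\in B(\eta)$ that do not satisfy $\kappa\triangleleft\pi$.
Every $\kappa\in B(\eta)\setminus S$ has an admissible sequence, so $G_\lambda(b_\kappa)\in T_{\triangleleft\pi}$ by induction.
Hence Proposition \ref{prop:leading} gives
\begin{equation}\label{eq:w}
w:=\sum_{\kappa\in S}c_\kappa\,G_\lambda(b_\kappa)\in v_\pi+T_{\triangleleft\pi}.
\end{equation}
In particular $w\neq0$, so there is a least integer $d$ with $q^dc_\kappa\in\bbZ[q]$ for all $\kappa\in S$.
Bar-invariance gives $d\ge0$.

For $\kappa\in S$, consider the coefficient of $v_\kappa$ in $q^dw$.
It is congruent to $q^dc_\kappa$ modulo $qA$ by \eqref{eq:residue}, and it equals $q^d\delta_{\kappa\pi}$ by \eqref{eq:w}.
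Thus
\[
(q^dc_\kappa)\big|_{q=0}=(q^d\delta_{\kappa\pi})\big|_{q=0}\qquad\text{for all }\kappa\in S .
\]
By the minimality of $d$, the left side is nonzero for some $\kappa$, so $d=0$.
Each $c_\kappa$ with $\kappa\in S$ is now a bar-invariant polynomial in $q$, hence constant, hence equal to $\delta_{\kappa\pi}$.
Therefore $w=G_\lambda(b_\pi)$, and \eqref{eq:w} is the last assertion.
\end{proof}

\begin{remark}
The ordering of $\omega_1,\dots,\omega_m$ was never used, and the type of $\frakg$ mattered only in Section \ref{sec:fund}.
So Theorem \ref{thm:main} holds for every ordering of the factors.
It also holds in types $E$ and $F$ when all $\omega_k$ are of classical type.
We make no claim about Littelmann's conjecture for other path models, or about the finer conjectures of \cite[\S3.4]{R}.
\end{remark}

\end{document}
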